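\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A short proof of the classification of smooth toric weakened Fano 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}
\maketitle

\begin{abstract}
We reprove Sato's theorem that precisely $15$ smooth toric weak Fano $3$-folds fail to be Fano but become Fano under a small deformation. The proof uses neither Minagawa's criterion nor toric Mori theory.
\end{abstract}

\section{Introduction}

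A smooth complex projective variety $X$ is {\em Fano} if $-K_X$ is ample, and {\em weak Fano} if $-K_X$ is nef and big. Following Minagawa \cite{minagawa1}, a weak Fano variety which is not Fano is said to be {\em weakened Fano} if a small deformation makes it Fano (see Definition \ref{def}). Sato \cite{sato1} proved that the number of toric weakened Fano $3$-folds is $15$: eleven products of $\PP^1$ with a surface, and four other surface bundles over $\PP^1$ (see Theorem \ref{main}). We give a simpler proof of this theorem.

Sato starts from the theorem of Minagawa \cite{minagawa1}, \cite{minagawa2} which characterizes weakened Fano $3$-folds by their primitive crepant contractions. He obtains a bundle structure by toric Mori theory and primitive relations, and then goes through the list of toric weak del Pezzo surfaces to find the possible fibers. Sato \cite{sato3} develops the same method in higher dimensions.

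We need none of these steps. From the basic deformation theory of submanifolds we derive two rules for the primitive generators of the fan (Corollary \ref{rules}). The rules produce a complete bipartite graph on a $2$-sphere. Since $K_{3,3}$ is not planar, one side of this graph has only two vertices, and the generators can then be read off. The surfaces are consulted only to count the products.

Several ideas come from earlier work. Lemma \ref{ruled} is the numerical condition in Minagawa's theorem. We prove it directly, in the spirit of the study of ruled surfaces in Calabi--Yau $3$-folds by Wilson \cite{wilson}. The addition of lattice points in Lemma \ref{sum} is taken from Nill \cite{nill}. The triangles in Proposition \ref{facet} are the $A_n$-triangles of Petracci \cite{petracci}, who studies a related obstruction to smoothing. The coordinates in Section \ref{classification} and the dichotomy in Lemma \ref{dichotomy} are due to Sato \cite{sato1}, though our proof of the dichotomy is different.

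Section \ref{polytopes} fixes the notation for toric varieties. Section \ref{necessary} establishes the two rules. In Section \ref{families} we deform the $15$ varieties to Fano $3$-folds, and in Section \ref{classification} we show that there are no others.

\section{Toric weak Fano varieties and polytopes}\label{polytopes}

This section collects standard facts, for which we refer to Cox--Little--Schenck \cite{cls}.

Let $X$ be a smooth projective toric $3$-fold with fan $\Sigma$ in $N=\ZZ^3$, and let $G$ be the set of primitive generators of the rays of $\Sigma$. Two elements $u,v\in G$ are {\em adjacent}, or {\em neighbors}, if they span a $2$-dimensional cone of $\Sigma$. This cone lies in two maximal cones, with third generators $z$ and $z'$, and it corresponds to an invariant curve $C\cong\PP^1$. There are integers $\alpha,\beta$ such that
\begin{equation}\label{wall}
z+z'=\alpha u+\beta v,\quad \cN_{C/X}\cong\cO(-\alpha)\oplus\cO(-\beta),\quad -K_X\cdot C=2-\alpha-\beta.
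\end{equation}
We call $-K_X\cdot C$ the {\em degree} of a curve $C$. The divisor $-K_X$ is always big, and it is nef (resp.\ ample) if and only if all invariant curves have nonnegative (resp.\ positive) degree.

Suppose that $X$ is weak Fano, and let $P$ be the convex hull of $G$. For a maximal cone $\sigma$, the integral linear form equal to $1$ on the generators of $\sigma$ is at most $1$ on $G$, by nefness. So $\sigma\cap P$ is the unimodular simplex spanned by $0$ and these generators. Consequently,
\[
P\cap N=G\cup\{0\},\qquad G\subset\partial P,
\]
each facet of $P$ has an equation $m=1$ with $m$ integral, and $\Sigma$ induces a triangulation of the sphere $\partial P$ with vertex set $G$. The variety $X$ is Fano if and only if each facet is a single triangle of this triangulation.

\begin{Lem}[cf.\ Nill \cite{nill}]\label{sum}
If $u,v\in P\cap N$ and $u+v\notin P$, then $u$ and $v$ lie on a common facet.
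\end{Lem}

\begin{proof}
For some facet $m=1$ we have $m(u)+m(v)\geq 2$, so $m(u)=m(v)=1$.
\end{proof}

In dimension two, the same construction matches toric weak del Pezzo surfaces with reflexive polygons. There are $16$ such polygons, five of which give del Pezzo surfaces.

\begin{Prop}[Koelman \cite{koelman}; see also {\cite[\S 8.3]{cls}}]\label{eleven}
Up to isomorphism, exactly $11$ smooth toric weak del Pezzo surfaces are not del Pezzo.
\end{Prop}

In the notation of Sato \cite{sato1}, they are the Hirzebruch surface $F_2$ and $W_3$, $W_4^1$, $W_4^2$, $W_4^3$, $W_5^1$, $W_5^2$, $W_6^1$, $W_6^2$, $W_6^3$, $W_7$.

\section{Weakened Fano 3-folds}\label{necessary}

In this section, we find what a deformation to a Fano $3$-fold requires of $P$.

\begin{Def}[Minagawa \cite{minagawa1}]\label{def}
A weak Fano variety $X$ is {\em weakened Fano} if it is not Fano and there is a smooth proper family $\cX\to\Delta$ over a disc with $\cX_0\cong X$ and with $\cX_t$ Fano for all $t\neq0$.
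\end{Def}

Put $\Delta_k=\operatorname{Spec}\CC[t]/(t^k)\subset\Delta$. We use the standard local description of the relative Hilbert scheme (in the analytic category, the Douady space).

\begin{Prop}[Kodaira \cite{kodaira1}, Koll\'ar {\cite[I.2]{kollar}}]\label{hilb}
Let $\cX\to\Delta$ be a smooth proper family and $Z\subset\cX_0$ a compact submanifold with normal bundle $\cN$.
\begin{enumerate}
\item[$(1)$] Near $[Z]$, the Hilbert scheme of $\cX/\Delta$ is cut out by $h^1(\cN)$ equations in $\CC^{h^0(\cN)}\times\Delta$. In particular, $Z$ deforms into the nearby fibers if $h^1(\cN)=0$.
\item[$(2)$] A flat extension of $Z$ in $\cX$ over $\Delta_k$ extends over $\Delta_{k+1}$ if and only if its obstruction in $H^1(\cN)$ vanishes. The obstruction is the \v Cech class of the differences of local extensions.
\end{enumerate}
\end{Prop}

\begin{Lem}\label{ruled}
Let $X$ be a weakened Fano $3$-fold, and $E\subset X$ a surface with a $\PP^1$-bundle structure $\pi:E\to B=\PP^1$ whose fibers have degree $0$. Then the sections of $\pi$ have degree $2$.
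\end{Lem}

\begin{proof}
Let $\cX\to\Delta$ be as in Definition \ref{def}, and $H$ its relative Hilbert scheme. Write $\cO_E(-K_X)=\pi^*\cO(d)$, so that $d$ is the degree of a section and $\cN_{E/X}=\omega_E\otimes\pi^*\cO(d)$.

The normal bundle in $X$ of a fiber $F$ is an extension of $\cO(-2)$ by $\cO$, so it has $h^0=h^1=1$. Hence $H$ is given near $[F]$ by one equation $f(s,t)=0$ in $\CC\times\Delta$, and its fiber over $t=0$ is $B$ there. A Fano $3$-fold has no curve of degree $0$, so $f$ has no zeros with $t\neq0$. Thus $f$ is $t^k$ times a unit. The exponent $k$ is locally constant along $B$, hence constant. The connected component of $H$ containing $B$ is therefore smooth over $\Delta_k$, and it is $B\times\Delta_k$ because $\PP^1$ is rigid.

Embed $E$ in $X\times B$ as the graph of $\pi$, with normal bundle $\cN$. The universal family over $B\times\Delta_k$ extends $E$ in $\cX\times B$ over $\Delta_k$. Let $o\in H^1(E,\cN)$ be its obstruction. We have $\cN|_F=\cN_{F/X}$, and local extensions of $E$ restrict over the point $\pi(F)$ to local extensions of $F$. So $o|_F$ is the obstruction for the induced extension of $F$. It is nonzero, since $t^k=0$ on $H$ near $[F]$. Thus $o$ gives a nowhere vanishing section of $R^1\pi_*\cN$. From the sequence $0\to\pi^*T_B\to\cN\to\cN_{E/X}\to0$ we get
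\[
R^1\pi_*\cN\cong R^1\pi_*\omega_E\otimes\cO(d)\cong\cO(d-2).
\]
Therefore $d=2$.
\end{proof}

For the rest of this section, $X$ is a toric weakened Fano $3$-fold.

\begin{Prop}\label{facet}
Every facet of $P$ is a triangle whose lattice points, apart from one vertex $($the apex$)$, lie on one edge $($the base$)$. It is triangulated by joining the apex to all of them. In particular, $G$ determines $\Sigma$.
\end{Prop}

\begin{proof}
No curve or surface on which $K_X$ is trivial can deform into a Fano fiber. By Proposition \ref{hilb} (1), $X$ thus contains no $\PP^1$ with normal bundle $\cO(-1)^{\oplus2}$. Nor does a facet have an interior lattice point. Indeed, $K_X$ would be trivial on the corresponding toric divisor $D$, and $h^1(\cN_{D/X})=h^1(\omega_D)=0$.

Let $uvz$ and $uvz'$ be two triangles of the triangulation in the same facet $\Phi$. Then $\alpha+\beta=2$ in \eqref{wall}, and $(\alpha,\beta)\neq(1,1)$. If $\beta<0$, then $u$ is interior to the triangle $zz'v$, which is excluded. Likewise $\alpha\geq0$. As $u$ and $v$ lie on $\partial\Phi$, we conclude that
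\begin{equation}\label{mid}
\text{the segment $zz'$ has midpoint $u$ or $v$, and lies in $\partial\Phi$.}
\end{equation}

So if $\Phi$ is not a single triangle, it contains a chain of triangles $vz_{i-1}z_i$ $(1\leq i\leq n)$, where $n\geq2$ and $z_0,\dots,z_n$ are consecutive lattice points of an edge of $\Phi$. Take a maximal chain, and suppose that $\Phi$ contains a further triangle $vz_nz'$. By \eqref{mid}, the midpoint of $z_{n-1}z'$ is $z_n$ or $v$. In the first case the chain is not maximal. In the second, $z_{n-1}v$ lies in $\partial\Phi$, although it separates two triangles of the chain. Hence $vz_n\subset\partial\Phi$, and similarly $vz_0\subset\partial\Phi$. The chain therefore fills $\Phi$.
\end{proof}

\begin{Cor}\label{rules}
The set $G$ obeys the following rules.
\begin{enumerate}
\item[{\rm (A)}] If $u,v\in G$, $u-v$ is primitive and $u+v\notin P$, then $u$ and $v$ are adjacent.
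\item[{\rm (B)}] If $u-w,\,u,\,u+w\in G$ and $w$ is primitive, then the neighbors of $u$ are $u\pm w$ and two points $y_\pm$ on opposite sides of the plane $\RR u+\RR w$. Moreover, $y_++y_-\in\ZZ w$.
\end{enumerate}
\end{Cor}

\begin{proof}
Rule (A) follows from Lemma \ref{sum} and Proposition \ref{facet}.

In (B), $u$ is not a vertex of $P$. So it lies inside an edge of $P$, which contains $u\pm w$ and is the base of both facets through it. Their apexes are the remaining neighbors $y_\pm$. The toric divisor of $u$ is then a $\PP^1$-bundle over $\PP^1$. The curve of $\{u,y_+\}$ is a fiber, and has degree $0$ since $(u+w)+(u-w)=2u$. The curve of $\{u,u+w\}$ is a section, of degree $2-\alpha-\beta$, where $y_++y_-=\alpha u+\beta(u+w)$. Lemma \ref{ruled} gives $\alpha+\beta=0$, that is, $y_++y_-=\beta w$.
\end{proof}

\section{Deformation families}\label{families}

In this section, we construct the $15$ varieties together with their deformations. Let $e_1,e_2,e_3$ be the standard basis of $N$, and put $x_\pm=e_1\pm e_2$. The four varieties which are not products appear in Table 1 under Sato's names. Here $S_7$ is the del Pezzo surface of degree $7$. For another construction of a family for $X_3^0$, see Sato \cite{sato2}.

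\begin{center}
Table 1: Four toric surface bundles over $\PP^1$

\medskip
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|c|}
\hline
 & elements of $G$ other than $e_1,\ x_+,\ x_-,\ e_3$ & fiber\\ \hline
$X_3^0$ & $-e_3,\ \ e_3-e_1$ & $F_1$\\ \hline
$X_4^0$ & $-e_3,\ \ e_3-e_1,\ \ -e_1$ & $S_7$\\ \hline
$X_4^1$ & $e_2-e_3,\ \ -e_1,\ \ e_2$ & $W_3$\\ \hline
$X_5^1$ & $e_2-e_3,\ \ -e_1,\ \ e_2,\ \ -e_2$ & $W_4^1$\\ \hline
\end{tabular}
\end{center}

\begin{Prop}\label{exist}
For each surface $S$ in Proposition {\rm\ref{eleven}}, the product $\PP^1\times S$ is weakened Fano. Each row of Table $1$ is realized by a toric weakened Fano $3$-fold.
\end{Prop}

\begin{proof}
We use the classical deformation of $F_2$ (see Kodaira \cite[\S 2.3]{kodaira2}). Let $Q_t$ be obtained by gluing two copies of $\CC\times\PP^1$ by
\[
s'=1/s,\qquad \xi'=s^2\xi+ts,
\]
and let $\Gamma\subset Q_t$ be the section $\xi=\infty$. Then $Q_0=F_2$. If we regard $s$ and $\xi$ as the characters $(0,1)$ and $(1,-1)$, its fan has generators $\pm e_1,x_\pm$, and $\Gamma$ corresponds to $-e_1$. For $t\neq0$, put $\eta=s+t/\xi$, so that $1/\eta=s'-t/\xi'$. Then $(s,\eta)$ identifies $Q_t$ with $\PP^1\times\PP^1$ and $\Gamma$ with the diagonal. Thus $-K_{Q_t}\sim2\Gamma$, and $\Gamma$ is nef for $t=0$ and ample for $t\neq0$.

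All the central fibers below have the relation $x_++x_-=2e_1$ or a non-del Pezzo factor, so none of them is Fano.

\medskip
{\em The products.} It suffices to deform $S$ to del Pezzo surfaces, which we have just done for $F_2$. Any other $S$ is obtained from $\PP^2$ by $n\leq8$ successive blow-ups of points (see Dolgachev \cite[\S 8.1]{dolgachev}). Such sequences of blow-ups form a smooth family over a smooth irreducible variety, and the del Pezzo members form a dense Zariski open subset. Take a disc centered at $S$ whose other points lie in this subset.

\medskip
{\em The varieties $X_3^0$ and $X_4^0$.} The bundle $\PP(\cO\oplus\cO(\Gamma))$ over $Q_t$ has disjoint sections $A$ and $A'$ with normal bundles $\cO(-\Gamma)$ and $\cO(\Gamma)$. Let $\rho:\cX_t\to Q_t$ be either this bundle or its blow-up along the copy of $\Gamma$ in $A'$. We keep the names $A$ and $A'$ for the strict transforms.

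For $t=0$, the bundle is toric with generators $e_1,x_\pm,e_3-e_1,\pm e_3$, where $A'$ corresponds to $-e_3$. The blow-up adds $(e_3-e_1)-e_3=-e_1$. The fiber of $\cX_0\to F_2\to\PP^1$ is $F_1$ or $S_7$, respectively. This gives the first two rows.

In both cases,
\[
-K_{\cX_t}\sim A+A'+2\rho^*\Gamma .
\]
This divisor restricts to $\Gamma$ on $A$, and to $3\Gamma$ or $2\Gamma$ on $A'$. Every curve contracted by $\rho$ meets $A\cup A'$ without lying in it. So all curves have nonnegative degree for $t=0$, and positive degree for $t\neq0$. As a nef divisor on a toric variety, $-K_{\cX_0}$ is globally generated and has no higher cohomology. Hence $-K_{\cX_t}$ is globally generated for small $t$, and therefore ample for small $t\neq0$.

\medskip
{\em The varieties $X_4^1$ and $X_5^1$.} The group $\CC^*$ acts on $Q_t$ by $\lambda(s,\xi)=(\lambda s,\lambda^{-1}\xi)$. Let $R_t$ be the blow-up of $Q_t$ at the fixed point $s=0$ of $\Gamma$, or at both fixed points $s=0,\infty$ of $\Gamma$. For $t=0$ this adds the generator $e_2$, or both $\pm e_2$, and gives the weak del Pezzo surface $W_3$ or $W_4^1$. For $t\neq0$ we blow up $(0,0)$, and possibly $(\infty,\infty)$, on $\PP^1\times\PP^1$, so $R_t$ is a toric del Pezzo surface.

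The action is the one-parameter subgroup $e_2$ for $t=0$, and is $(s,\eta)\mapsto(\lambda s,\lambda\eta)$ for $t\neq0$. In either case it is given by the generator $g$ corresponding to the first exceptional curve. Put
\[
\cX_t=\bigl((\CC^2\setminus\{0\})\times R_t\bigr)/\CC^*,\qquad \lambda(c,z)=(\lambda c,\lambda^{-1}z).
\]
This is the toric $R_t$-bundle over $\PP^1$ whose fan joins that of $R_t$ to $e_3$ and to $g-e_3$. For $t=0$ it gives the last two rows.

A curve in a fiber has the same degree in $\cX_t$ as in $R_t$. The other invariant curves correspond to adjacent generators $u,v$ of $R_t$, and \eqref{wall} reads $g=\alpha u+\beta v$. Here $\alpha+\beta\leq1$ because $-K_{R_t}$ is nef, so these curves have positive degree. Thus $\cX_0$ is weak Fano, and $\cX_t$ is Fano for $t\neq0$.
\end{proof}

\section{Classification}\label{classification}

Let $X$ be a toric weakened Fano $3$-fold. Since $X$ is not Fano, Proposition \ref{facet} gives an edge $L$ of $P$ containing three consecutive lattice points. By rule (B), we can choose the basis of $N$ so that these are $x_-,e_1,x_+$ and the apexes of the two facets through $L$ are
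\[
y_+=e_3,\qquad y_-=ae_2-e_3\qquad(a\geq0).
\]
Write the points of $N$ as $(p,q,r)$, and put
\[
V=\{(p,q,0)\in G\mid q\neq0\},\qquad Y=\{(p,q,r)\in G\mid r\neq0\}.
\]
Then $x_\pm\in V$ and $y_\pm\in Y$. The rest of $G$ consists of $e_1$ and possibly $-e_1$.

\begin{Lem}\label{dichotomy}
Every element of $G$ has the form $v'-ke_1$ with $v'\in L\cup\{y_+,y_-\}$ and an integer $k\geq0$. Every element of $V$ is adjacent to every element of $Y$. Consequently, $Y=\{y_+,y_-\}$ or $V=\{x_+,x_-\}$.
\end{Lem}

\begin{proof}
Given $v\in G$, take the largest integer $k$ with $v'=v+ke_1\in P$. By Lemma \ref{sum}, $v'$ lies on a facet through $e_1$. This proves the first assertion.

In particular, the elements of $Y$ have the form $(-k,0,1)$ or $(-k,a,-1)$. For $v\in V$ and $y\in Y$, the sum $v+y$ has $r=\pm1$ but is not of this form, so $v+y\notin P$. Also $v-y$ is primitive. By rule (A), $v$ and $y$ are adjacent.

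The last assertion holds because $K_{3,3}$ does not embed in the sphere $\partial P$.
\end{proof}

We distinguish three cases. Recall that every nonzero lattice point $v$ of $P$ belongs to $G$. In particular, $v$ is primitive, and $cv\notin P$ for $c>1$.

\bigskip
(I) $Y=\{y_+,y_-\}$ and $a=0$.

\medskip
Each maximal cone is spanned by one of $\pm e_3$ and two generators in the plane $r=0$. So $\Sigma$ is a product fan and $X\cong\PP^1\times S$, where $-K_S$ is nef but not ample. Thus $S$ is one of the surfaces in Proposition \ref{eleven}.

\bigskip
(II) $Y=\{y_+,y_-\}$ and $a\geq1$.

\medskip
The only generators outside the plane $r=0$ are $y_\pm$, with sum $ae_2\neq0$. By rule (B), any three generators in this plane which are consecutive lattice points of a line must lie on a line parallel to $e_2$.

Since $\Sigma$ is complete, there is a generator $(p,q,0)$ with $p<0$. By Lemma \ref{dichotomy} and convexity, $P$ contains $(-1,q,0)$, $(0,q,0)$ and $(1,q,0)$. This is a forbidden triple unless $q=0$. So $-e_1\in G$, and it is the only generator with $p<0$. Next, $(1,\pm2,0)\notin G$, since it would form a forbidden triple with $-e_1$ and the midpoint $\pm e_2$. Hence $G$ consists of $\pm e_1,x_\pm,y_\pm$ and a subset of $\{e_2,-e_2\}$.

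Suppose $a\geq2$. The midpoint $\frac a2e_2$ of $y_\pm$ lies in $P$, so $a=2$ and $e_2\in G$. Apply rule (B) to $y_-,e_2,y_+$, which span the plane $p=0$. The other two neighbors of $e_2$ are $-e_1$ and some $(1,q,0)$, and their sum $qe_2$ lies in $\ZZ(e_3-e_2)$. So $q=0$. But $e_2$ is not a neighbor of $e_1$, a contradiction.

Thus $a=1$, and
\[
y_++y_-=e_2=x_++(-e_1).
\]
If $e_2\notin P$, then by rule (A) both $\{y_+,y_-\}$ and $\{x_+,-e_1\}$ span cones of $\Sigma$, and their relative interiors meet. So $e_2\in G$, and $X$ is $X_4^1$ or $X_5^1$.

\bigskip
(III) $Y\neq\{y_+,y_-\}$.

\medskip
By Lemma \ref{dichotomy}, we have $V=\{x_+,x_-\}$. After interchanging $y_\pm$ if necessary, we also have $y_+-e_1\in G$. Since $e_2\notin P$ and $\frac a2e_2\in P$, we get $a\leq1$. If $a=1$, then $y_+$ and $y_-$ are adjacent by rule (A), and so are $x_+$ and $y_+-e_1$ by Lemma \ref{dichotomy}. The relative interiors of the two cones meet, because
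\[
x_++(y_+-e_1)=2y_++y_-.
\]
Hence $a=0$.

Let $k_\pm$ be the largest integers with $y_\pm-k_\pm e_1\in G$, and put $k=k_++k_-$. The midpoint $-\frac k2e_1$ of these two generators lies in $P$. If $k\geq2$, then $k=2$ and rule (B) applies to $u=-e_1$ and $w=(1-k_+,0,1)$, which span the plane $q=0$. The only generators outside this plane are $x_\pm$, and their sum $2e_1$ is not in $\ZZ w$, a contradiction. So $k_+=1$ and $k_-=0$, and $X$ is $X_3^0$ or $X_4^0$.

\bigskip
It remains to see that the varieties are distinct. Isomorphic smooth complete toric varieties have isomorphic fans, by the conjugacy of maximal tori in the automorphism group (see Demazure \cite{demazure}). For $\PP^1\times S$, every choice of $L$ leads to case (I), and the plane spanned by $L$ recovers the fan of $S$. In each row of Table 1, $x_\pm$ is the only pair of non-opposite generators which are congruent modulo $2$. So $L$ is unique, and the case, (II) or (III), is an invariant of $X$. Within each of these two cases, the number of generators separates the two varieties.

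Together with Proposition \ref{exist}, this proves the theorem.

\begin{Thm}[Sato \cite{sato1}]\label{main}
Up to isomorphism, the smooth toric weakened Fano $3$-folds are the following $15$ pairwise non-isomorphic varieties.
\begin{enumerate}
\item[$(1)$] The eleven products $\PP^1\times S$, where $S$ is one of $F_2$, $W_3$, $W_4^1$, $W_4^2$, $W_4^3$, $W_5^1$, $W_5^2$, $W_6^1$, $W_6^2$, $W_6^3$, $W_7$.
\item[$(2)$] The bundles $X_3^0$ and $X_4^0$ over $\PP^1$, whose fibers are toric del Pezzo surfaces.
\item[$(3)$] The bundles $X_4^1$ and $X_5^1$ over $\PP^1$, whose fibers are toric weakened del Pezzo surfaces.
\end{enumerate}
\end{Thm}

\end{document}
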